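\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Finite and Optimal Regret for Convex Losses via Alternating Play}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When two agents take turns, gradient descent with a fixed step-size has finite regret against any opponent, provided that the losses are linear. For convex losses, the best known bounds grow with the number of rounds $T$. We show that finite regret is possible for all Lipschitz convex losses in $\R^d$, with or without constraints. The bound is $O(\sqrt d)$ for every $T$, and this is optimal. We also determine the minimax regret for smooth convex losses up to absolute constants, for all values of the parameters, in $\R^d$ and on the Euclidean ball. With the other parameters equal to one, it is $\Theta(\min\{T^{1/3},\sqrt d\})$. In high dimension, gradient descent with a fixed step-size attains this rate in the unconstrained setting.
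\end{abstract}

\section{Introduction}

An agent who updates at the same time as her opponent cannot in general avoid regret of order $\sqrt T$. Taking turns changes this. Each move of the opponent is then played against two of her strategies, and she chooses the second after seeing the move. Bailey, Gidel and Piliouras \cite[Theorem 2]{BGP} proved that in this setting, in unconstrained bilinear games, gradient descent with any step-size $\eta$ has regret at most $\|u-x_1\|^2/\eta$ against every fixed strategy $u$. The bound holds for all time and against every opponent.

Their proof is an exact energy identity, and it needs linear losses. Wibisono, Tao and Piliouras \cite{WTP} and Cevher et al.\ \cite{Cevher} extended the study to constrained strategies. The latter obtained $O(\log T)$ regret for linear losses on the Euclidean ball and asked what happens for convex losses. Hait, Li, Luo and Zhang \cite{Hait} gave the first answers. They obtained $\widetilde O(d^{2/3}T^{1/3})$ for bounded convex losses. On the ball they obtained the dimension-free bounds $\widetilde O(T^{2/5})$ for losses that are both smooth and self-concordant, and $\widetilde O(T^{1/3})$ for quadratic losses. Recently, Tao and Zheng \cite{TZ} and Zhang \cite{Zhang} proved that the minimax regret is $\Theta(\log d)$ for linear losses on the simplex, and $\Theta(d\log(1+T/d))$ for bounded convex losses on the worst $d$-dimensional domain.

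The last result suggests that finite regret is lost once the losses are nonlinear. However, its lower bound places no limit on the slopes of the losses. For Lipschitz losses, the usual assumption in online optimization, $O(d\log(1+T/d))$ has remained the best bound for long horizons. Is the regret finite for these losses? And how much does smoothness help when the dimension is large?

\subsection*{Our Contributions}
We extend the finite regret theorem of \cite{BGP} to all $G$-Lipschitz convex losses (Theorem~\ref{thm:finite}). For every $\eta>0$ there is an algorithm in $\R^d$ with
\[
\Reg_T(u)\le \frac{\|u\|^2}{\eta}+O(\eta G^2d)\qquad\text{for all $T$ and all $u\in\R^d$,}
\]
and the second term is necessary. On any compact convex set of radius $D$ the bound is $O(GD\sqrt d)$. For Lipschitz losses, this removes the dependence on $T$ and a factor $\sqrt d$ from the bound of \cite{TZ,Zhang}.

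We then find the minimax regret when the losses are also $\beta$-smooth (Theorem~\ref{thm:minimax}). Let $\kappa=\beta DT/G$. Up to absolute constants, the minimax regret against the ball of radius $D$ is
\[
GD\min\{\kappa,\kappa^{1/3},\sqrt T,\sqrt d\}\ \text{ in $\R^d$},\qquad
GD\min\{1+\kappa^{1/3},\sqrt T,\sqrt d\}\ \text{ on the ball.}
\]
On the ball, this improves the $\widetilde O(T^{2/5})$ of \cite{Hait} to the optimal $O(T^{1/3})$, without self-concordance. It also improves the $O(\log T)$ of \cite{Cevher} to $O(1)$. Apart from the bound for gradient descent, our upper bounds come from a minimax argument. They show that an algorithm exists, and we make no claim about its efficiency.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm, $\|x\|_\Gamma=\sqrt{x^\intercal\Gamma x}$, and $\B_D=\{x\in\R^d:\|x\|\le D\}$. The letter $C$ denotes absolute constants that may change from line to line.

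\subsection{Regret with Alternating Play}
An agent selects strategies from a closed convex set $\X\subseteq\R^d$. She selects $x_1$, her opponent reveals a convex loss $f_1:\X\to\R$, she selects $x_2$, and so on. An \emph{algorithm} is a map from histories $(f_1,\dots,f_{t-1})$ to strategies $x_t\in\X$. Her regret against $u$ is
\begin{equation}\tag{Regret}
\Reg_T(u)=\sum_{t=1}^T\big(f_t(x_t)+f_t(x_{t+1})-2f_t(u)\big).
\end{equation}
This is the regret of \cite{BGP} when $f_t(x)=-\ip{x}{Ay_t}$ and $y_t$ is the opponent's strategy. It is now called \emph{alternating regret}.

All losses are $G$-Lipschitz. A loss is \emph{$\beta$-smooth} if its gradient is $\beta$-Lipschitz, and $\beta=\infty$ imposes no condition. For $\X\in\{\R^d,\B_D\}$, the \emph{minimax regret} $\mathcal R(\X)$ is the infimum over algorithms of the supremum of $\Reg_T(u)$ over $\beta$-smooth losses and $u\in\B_D$.

\subsection{Playing Against a Prior}
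A \emph{prior} is a finitely supported distribution of $(f_1,\dots,f_T,u)$. The following reduction to priors is standard; see \cite{AABR,BDKP}.

\begin{lemma}\label{lem:duality}
Let $\X$ be compact, let the class of losses contain $0$, and let $b$ be a real function on a set of comparators. Suppose that for every prior of length $T$ some algorithm has $\E\,\Reg_T(u)\le\E\,b(u)$. Then some algorithm has $\Reg_t(u)\le b(u)$ for all $t\le T$, all losses and all comparators. If the hypothesis holds for every $T$, then one algorithm works for all $t$.
\end{lemma}
\begin{proof}
The algorithms form a product of copies of $\X$, which is compact and convex. For each scenario $(f_1,\dots,f_t,u)$, the regret is a continuous convex function of the algorithm. Take finitely many scenarios and pad them to a common length with zero losses, which does not change the regret. By the minimax theorem \cite{Sion}, some algorithm satisfies the bound on all of them. Compactness completes the proof.
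\end{proof}

It is convenient to reveal a prior gradually. Let $W$ be a Brownian motion on $[0,T+1]$ with its usual filtration $(\G_s)$, and write $\E_s=\E[\,\cdot\mid\G_s]$. Generate $f_t$ from $f_1,\dots,f_{t-1}$ and $W_t-W_{t-1}$. Generate $u$ from all the losses and $W_{T+1}-W_T$. All martingales are now continuous, including the conditional law of $u$.

We may allow $x_t$ to be any $\G_{t-1}$-measurable point of $\X$. Indeed, $\E[x_t\mid f_1,\dots,f_{t-1}]=\E[x_t\mid f_1,\dots,f_T,u]$, so by Jensen's inequality the algorithm that plays this conditional mean has no larger expected regret. Every choice below is made from a nonempty compact set and can be made measurably.

\subsection{Reflection: A Motivation for the Proofs}
Let $m_s=\E_su$. If $x_t$ and $x_{t+1}$ are symmetric about $m_t$, then a linear loss $f_t$ causes no expected regret. The agent therefore wants to reflect her strategy through $m_t$ in each round. Up to sign, her offset from $m_t$ then follows the martingale
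\[
X_s=\int_0^s(-1)^{\lfloor r\rfloor}\,dm_r ,
\]
which has the same quadratic variation as $m$. (Martingale transforms of this kind were used for other online problems in \cite{FRS}.) For nonlinear losses the offset must be kept small, and she pays for each correction. For an adapted sequence of offsets $n_0,\dots,n_T$, define
\[
\cost(n)=\E\sum_{t=1}^T\big\|(n_t-X_t)-(n_{t-1}-X_{t-1})\big\| .
\]

\begin{lemma}\label{lem:reflect}
If $m_t\pm n_t\in\X$ for all $t$, then playing $x_{t+1}=m_t-(-1)^tn_t$ gives
\begin{equation}\label{eq:reflect}
\E\,\Reg_T(u)\le G\,\cost(n)+\sum_{t=1}^T\E\big[f_t(m_t+n_t)+f_t(m_t-n_t)-2f_t(u)\big].
\end{equation}
For $\beta$-smooth losses, the last sum is at most $\beta\sum_{t=1}^T\E\|n_t\|^2$.
\end{lemma}
\begin{proof}
Since $X_t-X_{t-1}=(-1)^{t-1}(m_t-m_{t-1})$, the distance from $x_t$ to $m_t+(-1)^tn_t$ is the $t$-th norm in $\cost(n)$. The Lipschitz bound gives \eqref{eq:reflect}. For smooth losses, $f_t(m_t+n_t)+f_t(m_t-n_t)\le2f_t(m_t)+\beta\|n_t\|^2$. Also $f_t(m_t)\le\E_tf_t(u)$, because $f_t$ is $\G_t$-measurable.
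\end{proof}

Some offsets are harmless for every convex loss. Define
\[
h_s(v)=\min_{c\in\R}\E_s|\ip vu-c|,\qquad Z_s=\{n\in\R^d:\ip vn\le h_s(v)\text{ for all }v\}.
\]
The function $h_s(v)$ is a seminorm in $v$ and is continuous in $(s,v)$. The set $Z_s$ is compact, convex and symmetric.

\begin{lemma}\label{lem:Z}
Let $u$ take its values in $\X$.
\begin{enumerate}
\item[(i)] If $n\in Z_s$, then $m_s\pm n\in\X$ and $f(m_s+n)+f(m_s-n)\le2\E_sf(u)$ for every convex $f$.
\item[(ii)] If $\tau$ is a stopping time and $y\in Z_\tau$ is $\G_\tau$-measurable, then $\E_sy\in Z_s$ on $\{s\le\tau\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By linear programming duality, $h_s$ is the support function of the set of vectors $\E_s[\theta(u)u]$ with $|\theta|\le1$ and $\E_s\theta(u)=0$. This set is therefore $Z_s$. Hence $m_s\pm n=\E_s[(1\pm\theta(u))u]$ for some such $\theta$. Both $1+\theta$ and $1-\theta$ are probability densities, so Jensen's inequality gives (i). For (ii), $h_s(v)$ is a minimum of martingales, so $\ip v{\E_sy}\le\E_sh_\tau(v)\le h_s(v)$.
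\end{proof}

Reweightings of this form also appear in the algorithms of \cite{TZ,Zhang}, applied to exponential weights.

\section{Finite Regret with Lipschitz Convex Losses}\label{sec:finite}

This section proves our main result.

\begin{theorem}[Finite regret]\label{thm:finite}
There is an absolute constant $C_0$ such that the following hold for $G$-Lipschitz convex losses, regardless of how the opponent selects them.
\begin{enumerate}
\item[(a)] If $\X\subseteq\R^d$ is compact and lies in a ball of radius $D$, then some algorithm has $\Reg_T(u)\le C_0GD\sqrt d$ for all $T$ and all $u\in\X$.
\item[(b)] If $\X=\R^d$ and $\eta>0$, then some algorithm has $\Reg_T(u)\le\|u\|^2/\eta+C_0^2\eta G^2d$ for all $T$ and all $u\in\R^d$.
\end{enumerate}
\end{theorem}

By Lemmas~\ref{lem:reflect} and~\ref{lem:Z}, the task is to keep the offset in $Z_t$ at a cost that does not depend on $T$.

\begin{theorem}[Tracking]\label{thm:track}
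For every prior there are adapted $n_t\in Z_t$ with $\cost(n)\le C_0\sqrt{d\,\E\|u\|^2}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:finite} from Theorem~\ref{thm:track}]
For these offsets, the sum in \eqref{eq:reflect} is at most zero by Lemma~\ref{lem:Z}(i). So against every prior,
\begin{equation}\label{eq:bayes}
\E\,\Reg_T(u)\le C_0G\sqrt{d\,\E\|u\|^2}.
\end{equation}
Centering the ball at the origin and applying Lemma~\ref{lem:duality} gives (a).

For (b), first fix $T$ and allow $2G$-Lipschitz losses. Let $b(u)=\|u\|^2/\eta+C_0^2\eta G^2d$. The right side of \eqref{eq:bayes}, with $2G$ in place of $G$, is at most $\E\,b(u)$. Lemma~\ref{lem:duality} on the ball of radius $4\eta GT$ gives an algorithm $S_T$ with $\Reg_t(u)\le b(u)$ for $t\le T$ and $u$ in that ball. Outside the ball, $\Reg_t(u)\le\Reg_t(0)+4GT\|u\|\le b(u)$ as well.

It remains to remove the dependence on $T$. Run $S_T$ on a $G$-Lipschitz history $f_1,\dots,f_{t-1}$ with $t\le T$, and append $f_t=2G\|\cdot\|$. Then
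\[
b(0)\ge\Reg_t(0)\ge G\|x_t\|-2G\sum_{j<t}\|x_j\|.
\]
By induction on $t$, the strategy $x_t$ is bounded uniformly over $T\ge t$. By Tychonoff's theorem, the $S_T$ have a cluster point on $G$-Lipschitz histories as $T\to\infty$. This algorithm satisfies (b).
\end{proof}

We prove Theorem~\ref{thm:track} in three parts. Section~\ref{sec:ellipsoid} builds an ellipsoid that changes slowly and follows $Z_s$. Section~\ref{sec:split} splits any small offset into a point of $Z_s$ and a smaller remainder. Section~\ref{sec:levels} applies this splitting to the successive remainders. Geometrically spaced scales were also used by Sakaue \cite{Sakaue} to obtain $O(\sqrt d)$ regret for online inverse linear optimization, by a different method.

By scaling, we may assume $\E\|u\|^2=d$, and we must show $\cost(n)\le Cd$. For $k\ge1$ set
\[
\sigma_k=10^{-4k},\qquad\lambda_k=2^{-k}/48,\qquad r_k=4^{-k}/96,
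\]
and fix $K\ge1$ with $\sigma_KT\le1$. From now on $k\le K$, and no constant depends on $K$. For a continuous martingale $Y$ we write $\int\|dY\|_\Gamma^2=\int\mathrm{tr}(\Gamma_s\,d\langle Y\rangle_s)$. The integral is over $[0,T+1]$ unless limits are given.

\subsection{A Slowly Changing Ellipsoid}\label{sec:ellipsoid}
For a positive definite $\Gamma$, call $v$ \emph{$k$-wide} if
\[
\|v\|_{(\Gamma+\sigma_k^{-2}I)^{-1}}\le\tfrac12\|v\|_{\Gamma^{-1}}.
\]
Informally, the ellipsoid $\{y:\|y\|_\Gamma\le1\}$ is wider than $\sigma_k$ in the direction $v$. Define
\[
\phi_k(\Gamma)=\log\det(\Gamma+\sigma_k^{-2}I)-\log\det\Gamma=\log\det(I+\sigma_k^{-2}\Gamma^{-1}).
\]
This function is nonnegative and decreasing in the semidefinite order.

We maintain a list of affine functions $\ell_i(z)=\ip{v_i}z-c_i$, which is initially empty. Set
\[
\Gamma=I+\sum_iv_iv_i^\intercal,\qquad L_i=\E_s|\ell_i(u)|.
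\]
The list changes according to two rules. As soon as either applies, we apply them one at a time until neither does.
\begin{itemize}
\item \emph{Addition of type $k$.} If some $k$-wide $v$ has $\|v\|_{\Gamma^{-1}}=1$ and $h_s(v)\le\lambda_k$, add $\ip vz-c$, where $c$ attains the minimum in $h_s(v)$.
\item \emph{Halving.} If $L_i=1$, replace $\ell_i$ by $\ell_i/2$.
\end{itemize}
Let $\Gamma_s$ be the matrix after all changes at time $s$, and let $\Gamma_{s-}$ be its left limit. Let $J$ be the number of halvings. Let $V_k$ be the sum of the absolute changes of $\phi_k(\Gamma)$ over all individual changes of the list.

Counting additions by a determinant is the usual argument for ellipsoidal rounding \cite{Khachiyan}. The point of the thresholds $\lambda_k$ is that a function added at a fine scale starts with a small $L_i$, so it is unlikely ever to be halved.

\begin{lemma}\label{lem:ellipsoid}
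The list changes finitely often almost surely, and
\begin{equation}\label{eq:budget}
\E J\le Cd,\qquad\E\int\|dm\|^2_\Gamma\le Cd,\qquad\E V_k\le Cdk.
\end{equation}
At every time $s$, both the current list and the list just before $s$ satisfy
\begin{equation}\label{eq:invariant}
h_s(v_i)\le1\ \text{ for all }i,\qquad h_s(v)\ge\lambda_k\|v\|_{\Gamma^{-1}}\ \text{ for all $k$ and all $k$-wide }v.
\end{equation}
\end{lemma}
\begin{proof}
Stop the process after $p$ changes or at time $T+1$, whichever comes first. Let $A_k$ be the number of additions of type $k$, and let $Q=\int\sum_i\ip{v_i}{dm}^2$ up to the stopping time.

No addition increases $\phi_k$. By the matrix determinant lemma, an addition of type $k$ decreases it by at least $\log2-\log\frac54=\log\frac85$. A halving subtracts $\frac34v_iv_i^\intercal$ from $\Gamma$. Since $\|v_i\|_{\Gamma^{-1}}\le1$, this divides $\det\Gamma$ by at most $4$, so it increases $\phi_k$ by at most $\log4$. As $\phi_k\ge0$ and $\phi_k(I)=d\log(1+\sigma_k^{-2})$, we get
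\begin{equation}\label{eq:additions}
A_k\le3d\log(1+\sigma_k^{-2})+3J,\qquad V_k\le d\log(1+\sigma_k^{-2})+2J\log4.
\end{equation}

Next consider the energy $P=\sum_i\big(2L_i-\ell_i(m_s)^2\big)$. It starts at zero, and it is nonnegative because $|\ell_i(m_s)|\le L_i\le1$. Between changes, each $L_i$ and each $\ell_i(m_s)$ is a bounded martingale, so $dP$ equals a martingale increment minus $\sum_i\ip{v_i}{dm}^2$. An addition of type $k$ increases $P$ by at most $2\lambda_k$. A halving changes $P$ by $-1+\frac34\ell_i(m_s)^2\le-\frac14$. Taking expectations and using \eqref{eq:additions} and $\sum_k\lambda_k\le\frac1{48}$,
\[
\E Q+\tfrac14\E J\le2\sum_k\lambda_k\E A_k\le6d\sum_k\lambda_k\log(1+\sigma_k^{-2})+\tfrac18\E J .
\]
The series converges, so $\E Q+\E J\le Cd$ uniformly in $p$. By \eqref{eq:additions}, the expected number of changes is also bounded uniformly in $p$, so there are finitely many changes almost surely. Letting $p\to\infty$ and using $\E\int\|dm\|^2\le d$ gives \eqref{eq:budget}.

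Finally, \eqref{eq:invariant} holds whenever neither rule applies, since $h_s(v_i)\le L_i$. It passes to left limits by the continuity of $h$.
\end{proof}

\subsection{Splitting an Offset}\label{sec:split}
Property \eqref{eq:invariant} does not put the ellipsoid of $\Gamma$ inside $Z_s$. It does let us approximate each point of a smaller ellipsoid by a point of $Z_s$ whose $\Gamma$-norm is also small. Define
\[
M^k=(\Gamma^{-1}+\sigma_k^2I)^{-1}\preceq\Gamma .
\]

\begin{lemma}\label{lem:split}
Suppose that $\Gamma$ and $h_s$ satisfy \eqref{eq:invariant}, and that $\|n\|_{M^k}\le r_k$. Then there is $y\in2^{-k}Z_s$ with $\|y\|_\Gamma\le5r_k$ and $\|n-y\|\le\sigma_k$.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_k$ and $\sigma=\sigma_k$. Since $2r_k/\lambda=2^{-k}$ and $6r_k\le1$, it suffices to show that $n/r_k$ lies in the compact convex set
\[
\big(\tfrac2\lambda Z_s\cap\{y:\|y\|_\Gamma\le5\}\big)+\B_{6\sigma}.
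\]
Its support function at $v$ is
\[
\inf_{v'+v''=v}\big(\tfrac2\lambda h_s(v')+5\|v''\|_{\Gamma^{-1}}\big)+6\sigma\|v\|,
\]
whereas $\ip v{n/r_k}\le\|v\|_{\Gamma^{-1}}+\sigma\|v\|$. So we must show that whenever $v=v'+v''$ and $\|v\|_{\Gamma^{-1}}=1$,
\[
\tfrac2\lambda h_s(v')+5\|v''\|_{\Gamma^{-1}}+5\sigma\|v\|\ge1 .
\]
We may assume $\|v''\|_{\Gamma^{-1}}<\frac15$ and $\sigma\|v\|<\frac15$. Then $\|v'\|_{\Gamma^{-1}}>\frac45$ and
\[
\|v'\|_{(\Gamma+\sigma^{-2}I)^{-1}}\le\sigma\|v\|+\|v''\|_{\Gamma^{-1}}<\tfrac25 .
\]
Thus $v'$ is $k$-wide, and \eqref{eq:invariant} gives $\frac2\lambda h_s(v')\ge\frac85$.
\end{proof}

\subsection{Tracking at All Scales}\label{sec:levels}
\begin{proof}[Proof of Theorem~\ref{thm:track}]
We construct continuous martingales $X^1=X,X^2,\dots$ and nested partitions of $[0,T+1)$ into \emph{epochs} $[\tau,\tau')$. Level $0$ has a single epoch. Let $N_k$ be the number of epochs of level $k$, and let
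\[
Q_k=\E\int\|dX^k\|_\Gamma^2 .
\]
By \eqref{eq:budget}, $Q_1\le Cd$. Suppose that level $k-1$ and $X^k$ have been constructed, with $Q_k<\infty$.

\medskip\noindent\emph{Step 1: the epochs of level $k$.}
An epoch that starts at $\tau$ ends at the first time $\tau'>\tau$ at which one of the following occurs:
\begin{enumerate}
\item[(i)] an epoch of level $k-1$ ends;
\item[(ii)] the changes made in $(\tau,\tau']$ have contributed at least $\log2$ to $V_k$;
\item[(iii)] $\|X^k_{\tau'}-X^k_\tau\|^2_{M^k_\tau}=r_k^2/2$.
\end{enumerate}
Each change of the list moves $M^k$ up or down in the semidefinite order, and $\log\det M^k+\phi_k(\Gamma)$ is constant. Moreover, $0\prec M\preceq M'$ implies $M'\preceq(\det M'/\det M)M$. Therefore
\begin{equation}\label{eq:stable}
\tfrac12M^k_\tau\preceq M^k_s\preceq2M^k_\tau\qquad\text{for }\tau\le s<\tau'.
\end{equation}
By It\^o's isometry, \eqref{eq:stable} and $M^k\preceq\Gamma$, the sum of $\|X^k_{\tau'}-X^k_\tau\|^2_{M^k_\tau}$ over any initial number of epochs has expectation at most $2Q_k$. So the expected number of endings of type (iii) is at most $4Q_k/r_k^2$. There are at most $V_k/\log2$ endings of type (ii). Hence there are finitely many epochs, and
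\begin{equation}\label{eq:N}
\E N_k\le\E N_{k-1}+Cdk+4Q_k/r_k^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the remainder.}
Consider an epoch $[\tau,\tau')$ of level $k$. By (iii) and \eqref{eq:stable}, the increment $X^k_{\tau'}-X^k_\tau$ has $M^k_{\tau'-}$-norm at most $r_k$. Lemma~\ref{lem:split} gives a $\G_{\tau'}$-measurable $y\in2^{-k}Z_{\tau'}$ with
\begin{equation}\label{eq:y}
\|y\|_{\Gamma_{\tau'-}}\le5r_k,\qquad\|X^k_{\tau'}-X^k_\tau-y\|\le\sigma_k .
\end{equation}
For $s$ in the epoch, define
\[
Y^k_s=\E_sy,\qquad\rho^k_s=X^k_s-X^k_\tau-Y^k_s=\E_s[X^k_{\tau'}-X^k_\tau-y].
\]
Both processes are adapted. Lemma~\ref{lem:Z}(ii) and \eqref{eq:y} give
\begin{equation}\label{eq:Yrho}
Y^k_s\in2^{-k}Z_s,\qquad\|\rho^k_s\|\le\sigma_k .
\end{equation}
Let $X^{k+1}$ be the continuous martingale that starts at zero and has increments $d\rho^k=dX^k-dY^k$ inside each epoch. It does not inherit the jumps of $\rho^k$ between epochs.

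\medskip\noindent\emph{Step 3: the quadratic variation of the remainder.}
We claim that
\begin{equation}\label{eq:QY}
\E\sum_{\text{epochs}}\int_\tau^{\tau'}\|dY^k\|_\Gamma^2\le25r_k^2\,\E N_k+\E J .
\end{equation}
Split $\Gamma$ into $I$ and the terms $vv^\intercal$, and treat a halved vector as a new vector. On each epoch, the term $I$ contributes at most $\|y\|^2$ in expectation.

Now suppose that $v$ is listed during the nonempty part $[a,b)$ of the epoch. The times $a$ and $b$ are stopping times, and $v$ is known at time $a$. By \eqref{eq:invariant} and \eqref{eq:Yrho}, the martingale $\ip v{\E_sy}$ is bounded by $1$ on $[a,b]$. So $v$ contributes at most $\ip v{\E_by}^2$ in expectation. There are two cases.
\begin{itemize}
\item If $b=\tau'$, then $v$ is listed just before $\tau'$ and the bound is $\ip vy^2$. Together with $\|y\|^2$, these terms add up to $\|y\|^2_{\Gamma_{\tau'-}}\le25r_k^2$.
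\item If $b<\tau'$, then $v$ is halved at time $b$ and the bound is at most $1$. Each halving is counted at most once in this way.
\end{itemize}
This proves \eqref{eq:QY}, and hence
\begin{equation}\label{eq:Q}
Q_{k+1}\le2Q_k+50r_k^2\,\E N_k+Cd .
\end{equation}

Put $P_k=r_k^2\,\E N_k$ and $P_0=1$. Since the $r_k$ decrease and are less than $1$, \eqref{eq:N} gives $P_k\le P_{k-1}+4Q_k+Cdk$. Combining this with \eqref{eq:Q},
\[
Q_{k+1}+P_k\le206\,(Q_k+P_{k-1})+Cdk .
\]
Thus $P_k\le Cd\cdot206^k$, and
\begin{equation}\label{eq:count}
\E N_k\le Cd\cdot3296^k .
\end{equation}

\medskip\noindent\emph{Step 4: the offset.}
Let $n_s=\sum_{k=1}^KY^k_s$. By \eqref{eq:Yrho}, $n_s\in Z_s$. Let $\tau_k(s)$ be the start of the level-$k$ epoch that contains $s$. Because the partitions are nested,
\[
X^{k+1}_s-X^{k+1}_{\tau_{k+1}(s)}=\rho^k_s-\rho^k_{\tau_{k+1}(s)}.
\]
Summing $Y^k_s=X^k_s-X^k_{\tau_k(s)}-\rho^k_s$ over $k$ therefore gives
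\[
n_s-X_s=-X_{\tau_1(s)}-\sum_{k=1}^{K-1}\rho^k_{\tau_{k+1}(s)}-\rho^K_s .
\]
The first term changes only between epochs of level $1$. By the Cauchy--Schwarz inequality, its expected total variation is at most $(\E N_1\cdot\E\|X_{T+1}\|^2)^{1/2}\le Cd$. The $k$-th term of the sum changes at most $N_{k+1}$ times, by at most $2\sigma_k$ each time. The last term changes by at most $2\sigma_K$ in each round. By \eqref{eq:count},
\[
\cost(n)\le Cd+Cd\sum_{k\ge1}10^{-4k}\,3296^{k+1}+2\sigma_KT\le Cd .\qedhere
\]
\end{proof}

\begin{remark}
Consider a two-agent game in which each agent's loss is convex and $G$-Lipschitz in her own strategy, on compact convex sets of radius $D$ and dimension at most $d$. Hait et al.\ \cite[Theorems 1 and 2]{Hait} show that if both agents have regret at most $R$ when taking turns, then their empirical play is an $O(R/T)$-approximate coarse correlated equilibrium. In a zero-sum game, their average strategies form an $O(R/T)$-approximate Nash equilibrium. Theorem~\ref{thm:finite} thus gives the rate $O(GD\sqrt d/T)$ without any smoothness.
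\end{remark}

\section{Optimal Regret with Smooth Convex Losses}\label{sec:smooth}

We now allow the dimension to be large and determine how much smoothness helps.

\begin{theorem}[Minimax regret]\label{thm:minimax}
Let $d,T\ge1$, $G,D>0$, $\beta\in[0,\infty]$ and $\kappa=\beta DT/G$. Up to absolute constants,
\[
\mathcal R(\R^d)\asymp GD\min\{\kappa,\kappa^{1/3},\sqrt T,\sqrt d\},\qquad
\mathcal R(\B_D)\asymp GD\min\{1+\kappa^{1/3},\sqrt T,\sqrt d\}.
\]
\end{theorem}

We prove the bounds of order $\kappa^{1/3}$ and the lower bound as three lemmas, and then combine them.

\subsection{Gradient Descent with Fixed Step-Size}
The energy argument of \cite{BGP} survives with one error term, and $\beta=0$ recovers their theorem. A term of the same order appears in the analysis of regularized leaders in \cite[Theorem 10]{Hait}.

\begin{lemma}\label{lem:gd}
In $\R^d$, the update $x_{t+1}=x_t-\eta\nabla f_t(x_t)$ satisfies
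\[
\Reg_T(u)\le\frac{\|u-x_1\|^2}\eta+\frac{\beta\eta^2G^2T}2 .
\]
If $0<\beta<\infty$, $x_1=0$ and $\eta=D/(G\kappa^{1/3})$, this is at most $\frac32GD\kappa^{1/3}$ for $u\in\B_D$.
\end{lemma}
\begin{proof}
Let $g=\nabla f_t(x_t)$. By smoothness and convexity,
\begin{align*}
f_t(x_t)+f_t(x_{t+1})-2f_t(u)&\le2\ip g{x_t-u}-\eta\|g\|^2+\tfrac12\beta\eta^2\|g\|^2\\
&=\frac{\|x_t-u\|^2-\|x_{t+1}-u\|^2}\eta+\tfrac12\beta\eta^2\|g\|^2 .
\end{align*}
Summing over $t$ completes the proof.
\end{proof}

\subsection{Staying Inside the Ball}
\begin{lemma}\label{lem:ball}
$\mathcal R(\B_D)\le GD(146+2\kappa^{1/3})$.
\end{lemma}
\begin{proof}
Scale so that $G=D=1$, and fix a prior. Replacing $u$ by $(1-1/T)u$ changes the regret by at most $2$, so we may assume that $1-\|m_s\|^2\ge1/T$ at all times. Let $\alpha=\kappa^{-1/3}$, with $\alpha=\infty$ if $\beta=0$. There is nothing to prove if $\beta=\infty$.

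We divide time into epochs. For an epoch starting at $\tau$, let $w=1-\|m_\tau\|^2$ and use the Dikin norm
\[
|z|^2=\frac{\|z\|^2}w+\frac{\ip{m_\tau}z^2}{w^2}.
\]
During the epoch, set $n_s=X_s-X_\tau$. End the epoch when $\|n_s\|=\alpha$, or when $\max\{|n_s|,|m_s-m_\tau|\}=\frac16$, or at time $T+1$. By uniform continuity there are finitely many epochs. If $|z|\le\frac13$, then $\|m_\tau+z\|^2\le1-w+\frac23w+\frac19w\le1$. Hence $m_s\pm n_s\in\B_1$.

Let $\Delta X$ and $\Delta m$ denote the increments over an epoch. Then $\cost(n)$ is at most the expected sum of $\|\Delta X\|$ over the epochs that end in one of the first two ways. An ending of the first kind has $\|\Delta X\|=\|\Delta X\|^2/\alpha$, so these contribute at most $1/\alpha$ in total.

An ending of the second kind has $\|\Delta X\|\le\sqrt w/6$. By It\^o's isometry, its conditional probability is at most $36\,\E_\tau(|\Delta X|^2+|\Delta m|^2)=72\,\E_\tau|\Delta m|^2$. So it contributes at most $12\sqrt w\,\E_\tau|\Delta m|^2$.

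To sum these terms, let $\psi(x)=\sqrt{1-\|x\|^2}$. Take $|z|\le\frac16$ and a point $x$ on the segment from $m_\tau$ to $m_\tau+z$. Then $1-\|x\|^2\le2w$ and $\ip{m_\tau}z^2\le2\ip xz^2+w\|z\|^2/18$. Therefore
\[
-z^\intercal\nabla^2\psi(x)z\ge\frac{\|z\|^2}{(2w)^{1/2}}+\frac{\ip xz^2}{(2w)^{3/2}}\ge\frac{\sqrt w}6|z|^2 .
\]
Taylor's formula and $\E_\tau\Delta m=0$ give
\[
\sqrt w\,\E_\tau|\Delta m|^2\le12\big(\psi(m_\tau)-\E_\tau\psi(m_\tau+\Delta m)\big).
\]
These bounds telescope and $0\le\psi\le1$, so $\cost(n)\le144+1/\alpha$. By Lemma~\ref{lem:reflect}, the expected regret against the original $u$ is at most $146+1/\alpha+\beta\alpha^2T=146+2\kappa^{1/3}$. Lemma~\ref{lem:duality} completes the proof.
\end{proof}

\subsection{The Lower Bound}
The opponent surprises the agent once in each of many coordinates. Normally she would win back her loss on the next turn. He prevents this by reversing the sign of the gradient in every round and letting its size decay slowly. Consecutive linear parts then almost cancel, and the curvature stops her from exploiting what is left.

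\begin{lemma}\label{lem:lower}
For $\X\in\{\R^d,\B_D\}$ we have $\mathcal R(\X)\ge\frac16GD\min\{\kappa,\kappa^{1/3},\sqrt T,\sqrt d\}$. Moreover, $\mathcal R(\B_D)\ge GD$.
\end{lemma}
\begin{proof}
For the first claim we may assume $0<\beta<\infty$. The case $\beta=0$ follows by taking zero losses, and the case $\beta=\infty$ follows by taking $\beta$ large. Let $q$ be the Huber function
\[
q(z)=\max_{|c|\le G/2}\Big(cz-\frac{c^2}{2\beta}\Big).
\]
It is convex, nonnegative, $G/2$-Lipschitz and $\beta$-smooth. It satisfies $q(0)=0$, and $cz+q(z)\ge-c^2/(2\beta)$ for $|c|\le G/2$.

Fix an integer $1\le k\le\min\{d,T\}$, and set
\[
N=\lfloor T/k\rfloor,\qquad\delta=D/\sqrt k,\qquad g=\min\{G/2,\beta N\delta\}.
\]
Draw independent uniform signs $\xi_1,\dots,\xi_k$, and let $u=\delta(\xi_1,\dots,\xi_k,0,\dots,0)\in\B_D$. The opponent plays $k$ blocks of $N$ rounds, followed by zero losses. Write $z=x^{(i)}-\delta\xi_i$, where $x^{(i)}$ is the $i$-th coordinate of $x$. The $j$-th loss of block $i$ is
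\[
f_{i,j}(x)=(-1)^j\,\frac{N+1-j}N\,g\,\xi_iz+q(z),\qquad1\le j\le N .
\]
These losses are convex, $G$-Lipschitz and $\beta$-smooth, and they vanish at $u$.

The first strategy played against block $i$ is independent of $\xi_i$, so its expected loss under $f_{i,1}$ is at least $g\delta$. Put $f_{i,N+1}=0$. For $1\le j\le N$, the strategy selected after $f_{i,j}$ is charged $f_{i,j}+f_{i,j+1}$ by this block. At every point,
\[
f_{i,j}+f_{i,j+1}\ge(-1)^j\frac gN\xi_iz+q(z)\ge-\frac{g^2}{2\beta N^2}.
\]
Each block therefore contributes expected regret at least $g\delta-g^2/(2\beta N)\ge g\delta/2$. Since $N\ge T/(2k)$,
\[
\E\,\Reg_T(u)\ge\frac{kg\delta}2\ge\frac{GD}4\min\Big\{\sqrt k,\frac\kappa k\Big\}.
\]
If $\kappa<1$, take $k=1$. Otherwise take $k=\lfloor\min\{d,T,\kappa^{2/3}\}\rfloor$, so that $\kappa/k\ge\sqrt k$. The first claim follows because $4\sqrt2<6$.

For the second claim, take $f_1(x)=-G\xi_1x^{(1)}$, $u=D\xi_1e_1$, and zero losses afterwards. Then $\E f_1(x_1)=0$, $f_1(x_2)\ge-GD$ and $-2f_1(u)=2GD$.
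\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Lemma~\ref{lem:lower} gives both lower bounds. For the upper bounds, note that $\mathcal R(\R^d)\le\mathcal R(\B_D)$, since the agent may choose to stay in the ball.

Theorem~\ref{thm:finite}(a) gives $\mathcal R(\B_D)\le C_0GD\sqrt d$. For $n_t=0$, the sum in \eqref{eq:reflect} is at most zero and $\cost(n)=\sum_t\E\|m_t-m_{t-1}\|\le D\sqrt T$. So Lemma~\ref{lem:duality} gives $\mathcal R(\B_D)\le GD\sqrt T$. Lemmas~\ref{lem:gd} and~\ref{lem:ball} give the bounds involving $\kappa^{1/3}$.

Finally, in $\R^d$ take $n_t=X_t$. Then $\cost(n)=0$ and $\E\|n_t\|^2\le D^2$, and the points $m_t\pm n_t$ lie in $\B_{(2T+1)D}$. Lemmas~\ref{lem:reflect} and~\ref{lem:duality} on this larger ball give $\mathcal R(\R^d)\le\beta D^2T=GD\kappa$.
\end{proof}

\begin{remark}
Both parts of Theorem~\ref{thm:finite} are optimal. For (a), apply Lemma~\ref{lem:lower} with $\beta=\infty$ and $T\ge d$. For (b), suppose that $\Reg_T(u)\le\|u\|^2/\eta+a$ always holds. The same lemma with $D=\eta G\sqrt d/12$ gives $a\ge\eta G^2d/144$. Since $\kappa\to\infty$ with $T$, these lower bounds also hold for $\beta$-smooth losses with any fixed $\beta>0$.
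\end{remark}

\section{Conclusion}

Finite regret under alternating play does not require linear losses. It holds for all Lipschitz convex losses in finite dimension, with or without constraints, and its optimal size is $GD\sqrt d$. What linearity provides is a bound that is also independent of the dimension. For any fixed positive smoothness parameter, the regret in high dimension must grow like $T^{1/3}$. In the unconstrained setting, gradient descent with a suitable fixed step-size is minimax optimal whenever $1\le\kappa\le\min\{d,T\}^{3/2}$.

Our $O(\sqrt d)$ bound is not constructive, and its constant is large. For online inverse linear optimization, the analogous bound of \cite{Sakaue} was later attained in polynomial time \cite{Gupta}. Whether this can be done for alternating regret remains open.

\end{document}
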